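# THE SYMMETRY GROUPS OF OPTIMALLY DENSE PACKINGS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bowen, Holton, Radin and Sadun proved that if a packing problem in Euclidean or hyperbolic space has only one optimal packing up to congruence, then that packing has cocompact symmetry group. We drop the uniqueness hypothesis and classify the possible solutions in every dimension $n\ge2$. An ergodic action of the group of rigid motions is isomorphic to an optimally dense measure if and only if its stabilizers are uniformly discrete. Every uniformly discrete ergodic invariant random subgroup is the symmetry group for a single body. If the action has a spectral gap, the optimal measure can be made unique. In hyperbolic space this is not possible for all actions.

Subject Classification: 52C17, 52C23, 37A15, 22E40

## I. Introduction

We study a question going back to Hilbert's eighteenth problem: what symmetry can a densest packing have? Throughout, $X$ is $\mathbb E^n$ or $\mathbb H^n$ with $n\ge2$, and $G$ is its connected group of rigid motions. Congruent means related by an element of $G$. As in [BHRS], a "body" is a compact connected set which is the closure of its interior and whose boundary has volume zero. A problem is specified by a finite set $\mathcal B$ of bodies, and a "packing" is a collection of congruent copies of them with disjoint interiors.

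Bowen and Radin [BoR1], [BoR2] defined optimal packings through invariant measures on the space of packings. In that setting Bowen, Holton, Radin and Sadun proved that a solution which is unique up to congruence has cocompact symmetry group [BHRS, Theorem 2]. Their hypothesis holds for equal disks in $\mathbb E^2$ [BHRS], and for equal balls in $\mathbb E^8$ and $\mathbb E^{24}$ [CoCV]. It fails for the Penrose tiles, and for balls of most radii in $\mathbb H^n$ [BoR1]. It also fails for the modified binary tile of [BHRS], which has optimal tilings with infinite symmetry groups of infinite covolume.

We will see that their theorem is a special case of a restriction valid for all problems: symmetry groups of optimal packings are uniformly discrete. That is easy to prove. Our main result is that there is no other restriction, either on the random symmetry group of an optimal measure or on its isomorphism type as a dynamical system. For instance, every normal subgroup of a cocompact lattice is the symmetry group of an optimal packing of some body. We then ask whether the prescribed solution can be made the only one.

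The closest precedents we know are representation theorems. Rudolph [Rudo] represented free ergodic flows by tilings of the line with two intervals, and free actions of $\mathbb R^d$ can be tiled by boxes [KrQS]. Björklund [Bjor] realizes free Euclidean actions as Delone processes, with no optimization involved. Jenkinson [Jenk] showed that every ergodic measure of a continuous map uniquely maximizes some continuous function. In a packing problem the function is fixed, and only the shapes can be chosen.

The construction has three parts. We first represent the action by a discrete set of frames, together with a partition of unity whose members have at most two different integrals. We then perturb the frames so that the relative position of two nearby frames determines the whole configuration. Finally we build bodies which, at close range, admit exactly those relative positions. These bodies interpenetrate and are far from polyhedral.

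## II. The Ergodic Theory Formalism

Fix an origin $o\in X$ and write $|g|=d(o,go)$. The space $\mathcal P_{\mathcal B}$ of packings is compact and metrizable, and $G$ acts on it continuously. The symmetry group $\Gamma_P$ of a packing $P$ is its stabilizer. Our first definition is taken from [BHRS].

**Definition 1.** The "density" $D(\mu)$ of an invariant probability measure $\mu$ on $\mathcal P_{\mathcal B}$ is the probability that $o$ is covered. An ergodic measure of maximal density is "optimally dense". A packing is "optimally dense" if it is generic for such a $\mu$. This means that it lies in the support of $\mu$, and that the averages of each continuous function over growing balls in its orbit converge to the integral of that function.

Almost every packing is generic for a given ergodic measure [BHRS, §II]. For an optimally dense measure, almost every packing is saturated: no further body can be added to it [Bowe].

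**Definition 2.** An "action" is a Borel action of $G$ on a standard probability space $(Z,\zeta)$, preserving $\zeta$. The stabilizer of $z$ is written $\Gamma_z$. An "isomorphism" is an equivariant measure preserving Borel bijection between invariant conull sets. An "invariant random subgroup" is a conjugation invariant probability measure on the closed subgroups of $G$. A random subgroup is "uniformly discrete" if almost surely it meets some fixed neighborhood of $1$ only in $1$.

Every invariant random subgroup is the law of $\Gamma_z$ for some action [ABBG, Theorem 2.6]. If it is ergodic, the action can be taken ergodic by passing to an ergodic component.

## III. Symmetry of Optimally Dense Packings

We begin with the restriction. Its proof uses the two ingredients of [BHRS, Theorem 2], saturation and Haar measure.

**Theorem 1.** For every $\mathcal B$ there is a neighborhood $U$ of $1$ such that $\Gamma_P\cap U=\{1\}$ for all $P$ in the support of any optimally dense measure. If there are fewer than continuum many optimally dense packings up to congruence, then all of them have cocompact symmetry groups.

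Proof. Let $R$ be the largest diameter of a body. By saturation, every closed ball of radius $R$ meets a body of $P$. This is a closed condition, so it holds throughout the support. Hence every closed ball of radius $2R$ contains the circumcenter of a body.

Given a hyperplane, there is a point at distance $3R$ from $o$ and at least $3R$ from the hyperplane. So the circumcenters within $5R$ of $o$ lie in no hyperplane. Suppose a symmetry of $P$ moves each point within $6R$ of $o$ by less than the least inradius of a body. It maps each of the corresponding bodies to one overlapping it, hence to itself. It therefore fixes their circumcenters and is the identity.

Now let $P$ be generic for an optimally dense $\mu$. If some orbit $G/\Gamma$ has positive measure, it has full measure and lies in the support. Choose a compact neighborhood $U'$ of $1$ with $U'^{-1}U'\subset U$. The sets $U'x$, $x\in G/\Gamma$, all have the same positive measure, so a maximal disjoint family of them is finite. Thus the orbit is compact. It is then the whole support, and contains $P$.

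If instead every orbit is null, congruence is a Borel relation which is null for $\mu\times\mu$. Mycielski's theorem [Myci] says that a null relation admits a Cantor set of pairwise unrelated points inside any conull set. This gives continuum many noncongruent packings generic for $\mu$. ∎

The next two theorems show that nothing more can be said.

**Theorem 2.** An ergodic action is isomorphic to an optimally dense measure for some finite set of bodies if and only if its stabilizers are uniformly discrete. Two bodies suffice, and one suffices unless almost every quotient $\Gamma_z\backslash X$ has exactly two ends. For $n\ge3$ the bodies can be taken to have connected interiors.

**Theorem 3.** An ergodic invariant random subgroup is the law of $\Gamma_P$ under an optimally dense measure if and only if it is uniformly discrete. One body always suffices.

Necessity in both follows from Theorem 1. Sufficiency occupies the next two sections.

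## IV. Cross Sections in General Position

Fix an ergodic action with uniformly discrete stabilizers. We discard invariant null sets without comment. Thus there is an open neighborhood $U_0$ of $1$ with $\Gamma_z\cap U_0=\{1\}$ for all $z$.

**Lemma 1.** There is $r_0>0$ such that, in any subgroup meeting $U_0$ only in $1$, the elements with $|\gamma|\le r_0$ generate a finite group.

Proof. Such a subgroup has at most $N=N(U_0)$ elements with $|\gamma|\le1$. So two consecutive sets among $\{\gamma:|\gamma|\le2^{j-N}\}$, $0\le j\le N$, coincide, and they are then closed under products. Take $r_0=2^{-N}$. ∎

Put $L=r_0/21$ and $r=L/100$. For a Borel set $Y_1\subset Z$ let
$$\Lambda_z=\{g\in G: g^{-1}z\in Y_1\}.$$
We call $g^{-1}z$ the "label" of $g\in\Lambda_z$, and write $y\cdot g=g^{-1}y$ for $y\in Y_1$, $g\in\Lambda_y$. We say $Y_1$ is a "section" if two conditions hold:

- $g^{-1}h$ avoids a fixed neighborhood of $1$ for distinct $g,h\in\Lambda_z$;
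- every point of $X$ is within $r$ of $\Lambda_zo$.

For each compact symmetric neighborhood $U$ of $1$ there is a Borel set $Y_1$ such that the sets $Uy$, $y\in Y_1$, are disjoint and $U^2Y_1=Z$ ([Kech], [Slut, Theorem 2.4]). For small $U$ this is a section, since $\Gamma_z\cap U_0=\{1\}$.

Let $\nu(A)$ be the intensity of the frames whose labels lie in $A$. This finite measure determines $\zeta$. As $G$ is unimodular, it obeys the mass transport identity
$$\int\sum_{g\in\Lambda_y}f(y,g)\,d\nu(y)=\int\sum_{g\in\Lambda_y}f(y\cdot g,g^{-1})\,d\nu(y).\tag{1}$$

Join distinct $y,y'\in Y_1$ if $y'=y\cdot g$ with $|g|\le3r$. Make a Borel choice $g(y,y')$ of such an element, with $g(y',y)=g(y,y')^{-1}$. The resulting graph is measure preserving and ergodic, with degrees at most some $\Delta$. Its components are the sets $Gz\cap Y_1$, and they are quasi-isometric to the quotients $\Gamma_z\backslash X$. A "flow" is an antisymmetric Borel function $F(y,y')$ on adjacent pairs, and $\operatorname{div}F(y)=\sum_{y'}F(y,y')$.

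With $\beta(x)=\max(0,2r-d(o,x))$, put
$$\varphi_y(x)=\beta(x)\Big/\sum_{g\in\Lambda_y}\beta(g^{-1}x),\qquad V(y)=\int_X\varphi_y.$$
The function $V$ is bounded, and has a lower bound $V_->0$.

**Definition 3.** A section is "weighted" if it carries a Borel "type" $i(y)\in\{1,2\}$ and a Borel family of uniformly Lipschitz functions $\psi_y\ge0$, supported within $6r$ of $o$, such that
$$\int_X\psi_y=v_{i(y)},\qquad \sum_{g\in\Lambda_y}\psi_{y\cdot g}(g^{-1}x)=1\quad(x\in X),\tag{2}$$
for two distinct positive constants $v_1,v_2$.

The functions $\varphi_y$ satisfy the second condition. We arrange the first by moving mass along a flow, as is done for equidecompositions in [MaUn].

**Lemma 2.** Suppose that on some section
$$V-\operatorname{div}F=N_1v_1+N_2v_2,\qquad |F|\le V_-/(2\Delta),\tag{3}$$
where $F$ is a real flow and the $N_i$ are bounded Borel functions with nonnegative integer values. Then there is a weighted section. It has only one type if $N_2=0$.

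Proof. Write $F^+=\max(F,0)$ and set
$$\varphi'_y(x)=\Big(1-\sum_{y'}\frac{F^+(y,y')}{V(y)}\Big)\varphi_y(x)+\sum_{y'}\frac{F^+(y',y)}{V(y')}\,\varphi_{y'}\big(g(y,y')^{-1}x\big).$$
Each frame has passed some multiples of its function to nearby frames. So the $\varphi'_y$ still satisfy the second condition in (2). They are nonnegative and supported within $5r$ of $o$, and $\int\varphi'_y=N_1v_1+N_2v_2\ge V_-/2$.

Choose distinct elements $h_1=1,h_2,h_3,\dots$ very near $1$. Replace $y$ by the points $h_j^{-1}y$ with $j\le N_1(y)+N_2(y)$, giving type $i$ to $N_i(y)$ of them. This is again a section. To a point $h_j^{-1}y$ of type $i$ assign the function $v_i\varphi'_y(h_jx)/\int\varphi'_y$. ∎

To solve (3) we use successive corrections in the manner of [Rudo], followed by a stabilization argument for sandpiles (compare [FeMR]).

**Lemma 3.** Suppose the components of the graph are infinite. Let $f:Y_1\to\mathbb R/\mathbb Z$ be Borel and let $\alpha$ be irrational. Then $f=\alpha m+\operatorname{div}F$ almost everywhere, for some $\mathbb R/\mathbb Z$-valued flow $F$ and Borel $m:Y_1\to\{0,\dots,\Delta\}$.

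Proof. Normalize $\nu(Y_1)=1$. For $k\ge1$ choose $M_k$ so that $\{0,\alpha,\dots,M_k\alpha\}$ is $2^{-k}$-dense in $\mathbb R/\mathbb Z$. Choose a Borel set $A_k$ with $0<\nu(A_k)\le2^{-k}/(8M_k)$. By ergodicity it meets almost every component. Starting from $f_0=f$, we will write
$$f_k=\alpha m_k+\operatorname{div}F_k+f_{k+1},$$
with $f_{k+1}$ supported on $A_{k+1}$.

Let each vertex outside $A_{k+1}$ point to a neighbor closer to $A_{k+1}$. This gives trees rooted in $A_{k+1}$, which are finite by (1). Working from the leaves, each nonroot vertex adds its value of $f_k$ to what it has received, subtracts $\alpha m_k$, and passes the result to its parent. The total at the root, including its own value, is $f_{k+1}$.

Take $m_0=0$. For $k\ge1$, call a nonroot vertex special if it lies in $A_k$, or if the subtrees of at least two of its children meet $A_k$. At a special vertex choose $m_k\le M_k$ so that the amount passed on is within $2^{-k}$ of $0$. Elsewhere take $m_k=0$; such a vertex, if not a root, merely passes on what it received from at most one child. So all values of $F_k$ are within $2^{-k}$ of $0$.

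A tree has at most twice as many special vertices as points of $A_k$, whence $\int m_k\le2^{-k}/4$. Almost everywhere $f_k$ is eventually zero. Summing over $k$ gives $f=\alpha m+\operatorname{div}F$, with $m\ge0$ integer valued and $\int m\le1/4$.

It remains to make $m$ bounded. Place $m(y)$ chips at $y$. At each time step, every vertex with at least as many chips as neighbors fires one chip to each neighbor. The mean number of chips is conserved, by (1).

If one vertex fires infinitely often, so does its whole component. Suppose this happens almost everywhere. Once both ends of an edge have fired, an end whose latest firing was no later than the other's still holds a chip received along that edge. So in the limit the mean number of chips is at least half the mean degree, hence at least $1/2$. This is a contradiction.

By ergodicity, then, the number $w(y)$ of firings is finite almost everywhere. The final configuration is at most $\Delta$, and it differs from $m$ by the divergence of the integer flow $w(y)-w(y')$. Absorb $\alpha$ times this flow into $F$. ∎

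**Lemma 4.** There is a weighted section. It can be taken with one type unless the quotients $\Gamma_z\backslash X$ have two ends. In all cases one type suffices for some ergodic action with the same law of stabilizers.

Proof. Let $v>0$ be small and $f=V/v \bmod 1$. If the components are infinite, apply Lemma 3 with $0<\alpha<1$, and lift $F$ to a real flow with $|F|<1$. Then $N_1=V/v-\operatorname{div}F-\alpha m$ is a bounded integer function, at least $V_-/v-2\Delta>0$. So (3) holds with the flow $vF$ and with $v_1=v$, $v_2=\alpha v$, $N_2=m$.

In the same way, one type suffices whenever $f=\operatorname{div}F$ can be solved in $\mathbb R/\mathbb Z$. If the components are finite, the sum of $V$ over a component is constant. Take $v$ to be this sum divided by a large integer, and solve along a spanning tree.

A locally finite measure preserving graph whose components are infinite and not two-ended has, almost everywhere, a Borel spanning forest of one-ended trees [CGMT]. In that case let each vertex send its parent the sum of $f$ over its finite subtree.

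Finally, on any infinite component the solutions of $f=\operatorname{div}F$ form a coset of a compact group. The coset is nonempty by compactness, since finitely many of the equations can be solved by sending their values out along rays. Extend $Z$ to the space of pairs $(z,F)$, with $F$ distributed by Haar measure on the coset belonging to $Gz\cap Y_1$. Let $G$ act on $z$ alone. The stabilizers are unchanged, and the equation now has a tautological Borel solution. Pass to an ergodic component projecting to $\zeta$. ∎

From now on $\Lambda_z$, $\nu$ and the graph refer to a weighted section $Y_2$. An "arrow" is a pair $e=(y,g)$ with $g\in\Lambda_y$. It has source $\sigma e=y$, target $\tau e=y\cdot g$, and value $c(e)=g$. Arrows are composed and inverted in the obvious way. An arrow is a "loop" if $\sigma e=\tau e$, and a "unit" if $g=1$.

**Lemma 5.** There is a compact, metrizable, totally disconnected space $Y$, containing $Y_2$ as a dense Borel subset, to which arrows, composition, types and the functions $\psi_y$ extend. Moreover:

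(a) the arrows form a closed, uniformly separated subset of $Y\times G$, on which $\sigma$ is a local homeomorphism and $\tau$ is continuous;

(b) $i(y)$ and $\psi_y$ are continuous in $y$ and satisfy (2);

(c) the loops form an open set of arrows, and no loop has its value in $U_0\setminus\{1\}$.

Proof. Take a locally finite partition of $G$ into small Borel sets $G_j$, so that each $\Lambda_y$ meets each $G_j$ and each $G_j^{-1}$ at most once. Let $c_j(y)$ be the point of $\Lambda_y\cap G_j$, where there is one. Then $T_jy=y\cdot c_j(y)$ is an injective partial Borel map. Its nonfixed points split into three Borel sets, each disjoint from its image [KeST].

Choose a countable algebra $\mathcal A$ of Borel subsets of $Y_2$ as follows. It separates points and is closed under preimages by the $T_j$. It contains the domains and fixed sets of the $T_j$, the sets of three just chosen, and the sets of each type. Finally, it makes $c_j$ and $y\mapsto\psi_y$ uniform limits of $\mathcal A$-simple functions, which is possible because their ranges are relatively compact.

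Let $Y$ be the Stone space of $\mathcal A$. All these maps extend continuously. The arrows are the graphs of the extended $c_j$, a locally finite family of disjoint compact sets. The separation, the composition rules and (2) persist by density.

The extended $T_j$ fixes the clopen closure of its old fixed set, and moves the closure of each of the three sets off itself. So the loops are open. Every loop is thus a limit of loops in $Y_2$, which gives the rest of (c). ∎

An "edge" will now mean an arrow with $|c(e)|\le3L$. The edges form a compact set, as do the nonunit edges. For any function $t:Y\to G$ put
$$c^t(e)=t(\sigma e)^{-1}c(e)\,t(\tau e).$$
This is the relative position of two frames after each frame $g$ with label $y$ has been moved to $g\,t(y)$. Let $\mathcal T$ be the space of continuous $t$ with $|t(y)|<r$ for all $y$. With the uniform topology it is a second countable Baire space.

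**Lemma 6.** Any three edges $e_1,e_2,e_3$ have compact neighborhoods $\mathcal N_k$, among the arrows, such that $c^t$ takes finitely many values on $\bigcup\mathcal N_k$ for a dense set of $t\in\mathcal T$.

Proof. Consider the finite graph formed by the $e_k$. In each of its components choose a root $y_0$. For each vertex $y$ of that component choose an arrow $p_y$ from $y_0$ to $y$, a product of at most three of the $e_k^{\pm1}$. The loops $f_k=p_{\sigma e_k}e_k\,p_{\tau e_k}^{-1}$ at $y_0$ have $|c(f_k)|\le21L$. By Lemmas 1 and 5(c) they generate a finite group $\Phi$.

For $x$ in a small clopen neighborhood of $y_0$, the arrows $p_y$ and $f\in\Phi$ continue uniquely to arrows $p_y(x)$ and $f(x)$ with source $x$. The $f(x)$ are loops, and $f\mapsto c(f(x))$ is a homomorphism $\Phi\to G$. Nearby homomorphisms of a finite group into a Lie group are conjugate, by an element depending continuously on the homomorphism [Weil]. So $c(f(x))=q(x)c(f)q(x)^{-1}$ with $q$ continuous.

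The maps $x\mapsto\tau p_y(x)$ are homeomorphisms onto disjoint clopen neighborhoods of the vertices. Define $t_1(\tau p_y(x))=c(p_y(x))^{-1}q(x)$ on these, and $t_1=1$ elsewhere. The arrows $p_{\sigma e_k}(x)^{-1}f_k(x)\,p_{\tau e_k}(x)$ form a neighborhood $\mathcal N_k$ of $e_k$, and on it $c^{t_1}$ has the constant value $c(f_k)$.

Since $Y$ is totally disconnected, every $t\in\mathcal T$ is a uniform limit of maps $t_1w$ with $w$ locally constant. These have the required property. ∎

Fix a countable dense set $\Pi\subset X$ with no $n+1$ points in a hyperplane, in which different two-point subsets have different diameters. Segments are geodesic, and may be single points.

**Lemma 7.** There is $t\in\mathcal T$ with the following properties, where $e_1,e_2,e_3$ are edges and $s_k=c^t(e_k)$.

(a) If $e_1,e_2$ are nonunits with different sources, then $d(s_1o,s_2o)\ne|s_3|$.

(b) If $e_1\neq e_2$ are not both units, then $d(s_1a,s_2b)\ne d(a',b')$ for all $a,b,a',b'\in\Pi$.

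(c) The values of $c^t$ on edges form a set of one-dimensional Hausdorff measure zero.

(d) If $n\ge3$ and $e_1$ is a nonunit, then $s_1I\cap I'=\emptyset$ for all segments $I,I'$ with endpoints in $\Pi$.

Proof. We show that each property is residual. Let $\Psi$ be real analytic on $G^3$. Call a triple of edges $\mathbf e$ nondegenerate if $\Psi(c^u(\mathbf e))\ne0$ for some function $u:Y\to G$. We claim that, for residual $t$, $\Psi(c^t(\mathbf e))\ne0$ for all nondegenerate $\mathbf e$.

Fix $t_0\in\mathcal T$ and a nondegenerate $\mathbf e$. Given elements $a_y\in G$ indexed by the endpoints of the $e_k$, and $\mathbf s\in G^3$, write $a*\mathbf s=(a_{\sigma e_k}^{-1}s_ka_{\tau e_k})_k$. For some $a^0$ we have $\Psi(a^0*c^{t_0}(\mathbf e))\ne0$. Thus $\Psi(a^0*c^t(\mathbf e'))\ne0$ for all $t$ in an open neighborhood $\mathcal V$ of $t_0$ and all $\mathbf e'\in\prod\mathcal N_k$, once the $\mathcal N_k$ of Lemma 6 are shrunk. We may also assume that the endpoints of $e'_k$ lie in fixed disjoint clopen neighborhoods $U_y$ of the corresponding endpoints $y$ of $e_k$.

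The set of $t\in\mathcal V$ for which $\Psi\circ c^t$ has no zero on $\prod\mathcal N_k$ is open. To see that it is dense, start with $t$ for which $c^t$ takes finitely many values $\mathbf s$ there. Each function $a\mapsto\Psi(a*\mathbf s)$ is analytic on a connected manifold and nonzero at $a^0$. So some $a$ arbitrarily near $1$ avoids all their zeros. Multiply $t$ on the right by $a_y$ on $U_y$. Countably many of the neighborhoods $\mathcal V\times\prod\mathcal N_k$ cover all the pairs $(t_0,\mathbf e)$, and the claim follows.

Since $d^2$ is analytic on $\mathbb E^n\times\mathbb E^n$, and $\cosh d$ on $\mathbb H^n\times\mathbb H^n$, for (a) and (b) we need only check nondegeneracy. If $e$ is a nonunit with $|c(e)|\le r_0$, then $|c^u(e)|$ is unbounded in $u$. This is clear unless $e$ is a loop. In that case $c(e)$ is a nontrivial isometry of finite order, and so has unbounded displacement.

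Let $e_1,e_2$ be nonunits with different sources. By analyticity we can choose $u$ with both $\ell_k=|c^u(e_k)|$ positive. Multiply $u(\sigma e_2)$ on the right by a rotation about $o$. This changes no $|c^u(e)|$, and does not move $c^u(e_1)o$, but it rotates $c^u(e_2)o$ about $o$. So $d(c^u(e_1)o,c^u(e_2)o)$ takes every value from $|\ell_1-\ell_2|$ to $\ell_1+\ell_2$, while $|c^u(e_3)|$ stays fixed. This proves (a).

The same argument shows that this distance is unbounded in $u$. If instead one of the edges is a unit, or the two have the same source, the distance equals $|c^u(e)|$ for a nonunit $e$ with $|c(e)|\le6L$. It is again unbounded. Replacing $o,o$ by $a,b$ changes it by a bounded amount, and (b) follows.

For (c), cover the edges by finitely many neighborhoods $\mathcal N$ from Lemma 6. That $c^t(\mathcal N)$ has a finite cover by open balls of total radius less than $1/k$ is an open dense condition on $t$.

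For (d), fix $I,I'$ and a small such neighborhood $\mathcal N$ of a nonunit edge. The condition on $\mathcal N$ is open. For density we may assume $c^t(\mathcal N)$ is finite. Multiplying $t$ by a constant $a$ near the target changes each value $s$ into $sa$. If $\mathcal N$ consists of loops, it changes $s$ into $a^{-1}sa$ instead, and $s\neq1$ has finite order.

We count the $a$ for which the new value sends $x\in I$ to $x'\in I'$; all sets involved are semialgebraic. In the first case they have codimension $n$. In the second, suppose $x\ne x'$. The pair $(ax,ax')$ ranges over the $(2n-1)$-dimensional homogeneous space of pairs at distance $d(x,x')$. It must lie in the set of pairs $(p,sp)$ at that distance, which has dimension at most $n-1$. So the codimension is at least $n$. If $x=x'$, then $ax$ must be fixed by $s$, a condition of codimension at least $2$.

The pairs $(x,x')$ depend on at most two parameters, and those with $x=x'$ on at most one. As $n\ge3$, the bad $a$ have positive codimension. ∎

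## V. The Bodies

Fix $t$ as in Lemma 7. Let $\hat X$ be the disjoint union of copies ("sheets") of $X$, one for each type that occurs. A "move" $(i,g,j)$ is the isometry $g\in G$ regarded as a map from sheet $j$ to sheet $i$. Let $S'$ be the set of moves $(i(\sigma e),c^t(e),i(\tau e))$ given by nonunit edges. It is compact and closed under inversion. By Lemma 7(b), each of its elements comes from just one edge. Let $S$ consist of $S'$ and the identity move of each sheet, and let $W$ be the compact set of moves with $|g|\le L$.

Split $\Pi$ into disjoint dense subsets, one placed on each sheet, and call the result $\hat\Pi$. We note that

$$\text{a move } g\notin S \text{ sends at most } n \text{ points of } \hat\Pi \text{ into } S\hat\Pi.\tag{4}$$

Indeed, if $gx=sb$ and $gx'=s'b'$ with $x,x',b,b'\in\hat\Pi$, then $d(sb,s'b')=d(x,x')$, so $s=s'$ by Lemma 7(b). If there were $n+1\ge3$ such points $x$, then $s^{-1}g$ would map them into $\hat\Pi$. As distances in $\Pi$ are distinct, it would fix each of them. It would therefore be an identity move, and $g=s$.

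**Lemma 8.** There are bodies $K_i$ in the open ball $B(o,L)$, one for each type, with trivial symmetry groups and with volumes proportional to $v_i$, such that:

(a) $K_i$ and $gK_j$ have disjoint interiors if $(i,g,j)\in S'$;

(b) their interiors meet if $(i,g,j)\in W\setminus S$.

For $n\ge3$ the $K_i$ have connected interiors.

Proof. We build all the bodies at once, inside the union $\hat B$ of the copies of $B(o,L)$. A "core" is a finite subset of $\hat\Pi$. When $n\ge3$ we also allow a finite union of segments with endpoints in $\hat\Pi$.

By Lemma 7(b), (c) and (d), for any core $J$ the compact set $S'J$ misses $J$ and has $(n-1)$-dimensional Hausdorff measure zero. So it is null, and removing it does not disconnect a connected open set.

A "state" is a pair $(\Omega,\mathcal R)$ of subsets of $\hat B$. Here $\Omega$ is a finite union of closed neighborhoods of cores. The "room" $\mathcal R$ is open, is connected in each sheet, and contains these cores. We require
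$$S'\Omega\cap(\Omega\cup\mathcal R)=\emptyset .$$
Since $S'$ is closed under inversion, $S'\mathcal R$ misses $\Omega$ too.

*Adding a core.* Let $J\subset\mathcal R$ be a core and $Q\subset\mathcal R\setminus S'J$ a compact set. The open set $\mathcal R\setminus S'J$ is connected in each sheet, and contains $Q$, $J$ and the old cores. Cover these by small balls and join the balls by thin tubes. We obtain a new room $\mathcal R'$ containing them, with compact closure in $\mathcal R\setminus S'J$, and with volume as close as we like to that of $Q$.

For all small $\delta$, the closed $\delta$-neighborhood $J^\delta$ lies in $\mathcal R$, and $S'J^\delta$ misses $J^\delta\cup\mathcal R'$. Then $(\Omega\cup J^\delta,\mathcal R')$ is a state. We call this adding $J$ while keeping $Q$.

Say that a set "serves" a move $g$ if it contains both $x$ and $gx$ for some $x$. If an open set serves every move in a compact set $C$, it still does so after a closed null set is removed. By compactness, some compact subset of what remains then serves $C$.

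*The start.* The room $\hat B$ serves $W$. Add a core with $n+1$ points on each sheet, keeping a compact set which serves $W$. In this step use disjoint balls of different small radii, chosen so that their unions $K_i^0$ on the sheets have volumes proportional to $v_i$. Each $K_i^0$ has trivial symmetry group. Put $C=W$.

*Round $k$.* We are given a state whose room serves a compact set $C$, with $S\cap W\subset C\subset W$.

1. Choose a finite $A_0\subset\hat\Pi\cap\mathcal R$ such that every $s\in S\cap W$ maps a point of $A_0$ into $\mathcal R$. The null set $SA_0\cap\mathcal R$ contains $A_0$ and serves $S\cap W$. Enclose it in an open $\mathcal R^*\subset\mathcal R$ of volume less than $2^{-k}$. For small $\epsilon<1/k$, $\mathcal R^*$ serves the set $C'$ of moves in $C$ at distance at most $\epsilon$ from $S\cap W$. Let $C''$ consist of the moves in $C$ at distance at least $\epsilon$ from it.

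2. Choose a finite $A\subset\hat\Pi\cap\mathcal R$ such that every $g\in C''$ maps at least $n+1$ points of $A$ into $\mathcal R$. By (4), one of these images is outside $SA$. So some compact $Q_1\subset\mathcal R\setminus S'A$ meets $gA$ for every $g\in C''$. Add $A$, keeping $Q_1$ together with a compact subset of $\mathcal R^*$ which serves $C'$. Let $\delta$ be the radius used.

3. In the new room choose a finite $A'\subset\hat\Pi$ coming closer than $\min(\delta,1/k)$ to each point of that room. Add $A'$, keeping a compact subset of $\mathcal R^*$ which serves $C'$, so that the next room has volume less than $2^{-k}$. For $g\in C''$ there is $a\in A$ with $ga\in Q_1$, and $gB(a,\delta)$ contains a point of $A'$. Thus $\Omega$ and $g\Omega$ now have common interior points.

4. If $n\ge3$, join all the cores on each sheet by polygonal paths in the room, with vertices in $\hat\Pi$. Add these paths as a core, keeping a compact set which serves $C'$.

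Replace $C$ by $C'$ and go on to the next round.

*The limit.* The intersection $\Sigma$ of the rooms is also the intersection of their closures. So it is compact, null, and connected in each sheet, and it contains every core. Let $K$ be the union of $\Sigma$ and all the neighborhoods added, and let $K_i$ be its part on sheet $i$.

Later neighborhoods lie in earlier rooms, so $K_i$ is compact. It is connected, since each component of each neighborhood meets $\Sigma$. Step 3 makes its interior dense. Its boundary lies in $\Sigma$ and countably many null sets. For $n\ge3$, step 4 provides a dense connected open subset, so the interior is connected. For $s\in S'$ the set $sK\cap K$ is null, which gives (a). Every move in $W\setminus S$ belongs to $C''$ in some round, which gives (b).

Finally, the material added after the start can have arbitrarily small volume. Shrinking the initial balls on one sheet slightly about their centers then restores the ratio of volumes. This affects none of the properties above, since step 3 did not use those balls.

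As the volume of $K_i\triangle K_i^0$ tends to zero, symmetries of $K_i$ can accumulate only at symmetries of $K_i^0$, that is, at $1$. A small neighborhood of $1$ in a Lie group contains no nontrivial subgroup. So we can arrange that $K_i$ has no symmetry. ∎

Proof of Theorems 2 and 3. By Lemma 4, it suffices to realize an action with a weighted section using one body for each type. Take the bodies of Lemma 8, with $\operatorname{vol}K_i=\kappa v_i$. A copy $gK_i$ determines its frame $g$ and its type $i$.

For $g\in G$ and $y\in Y$, the "pattern" of $(g,y)$ is the set of labelled frames $(g\,c^t(y,h),\,y\cdot h)$, $h\in\Lambda_y$. Every member of a pattern generates the same pattern. To a labelled frame attach the function
$$\theta_{g,y}(x)=\psi_y\big(t(y)g^{-1}x\big).$$
It has integral $v_{i(y)}$ and is supported within $7r<L/4$ of $go$. By (2), these functions sum to $1$ over any pattern.

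Now let $P$ be an arbitrary packing, regarded as a set of frames with types. If distinct $g,h\in P$ satisfy $|g^{-1}h|\le L$, then by Lemma 8(b) their relative position comes from a nonunit edge, which is unique. Call them neighbors if $|g^{-1}h|\le L/2$.

If $g$ has a neighbor $h$, label $g$ by the source of the edge giving $g^{-1}h$. This does not depend on $h$. For if $h_1\neq h_2$ are neighbors of $g$, then $g^{-1}h_1$, $g^{-1}h_2$ and $h_1^{-1}h_2$ all come from edges, and
$$d(g^{-1}h_1o,\,g^{-1}h_2o)=|h_1^{-1}h_2|.$$
By Lemma 7(a), the first two edges have the same source. Considering the inverse edge, we see that each neighbor of $g$, with its label, belongs to the pattern of $g$.

Give a frame $g$ with label $y$ the function $\theta_g=\theta_{g,y}$. If $g$ has no neighbor, let $\theta_g$ be constant on $B(go,L/4)$ and zero elsewhere, with integral $v_i$, where $i$ is its type. This constant is less than $1$, because the $\psi_y$ are at most $1$ and have smaller supports. Frames whose functions are positive at a common point are neighbors of one another, and so lie in one pattern. Therefore
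$$\sum_{g\in P}\theta_g\le1.\tag{5}$$
Under an invariant measure $\mu$, let the bodies of type $i$ have intensity $\lambda_i$ per unit volume of $X$. Then
$$D(\mu)=\kappa\sum_i\lambda_iv_i=\kappa\int\sum_{g\in P}\theta_g(o)\,d\mu(P)\le\kappa.\tag{6}$$

For $z\in Z$ define
$$P(z)=\{\,g\,t(y)K_{i(y)}:\ g\in\Lambda_z,\ y=g^{-1}z\,\}.$$
Two of these bodies can meet only if $|g^{-1}g'|\le2L+2r\le3L$. So $P(z)$ is a packing, by Lemma 8(a). Each of its bodies has a neighbor, and the procedure above gives the frame $g\,t(y)$ its true label $y$. The labelled frames form a pattern, so equality holds in (5).

From one body and its label we recover $g$, and then $z=gy$. Thus $z\mapsto P(z)$ is injective, as well as Borel and equivariant. It carries $\zeta$ isomorphically to an ergodic measure of density $\kappa$, which is optimal by (6). In particular $\Gamma_{P(z)}=\Gamma_z$.

This proves Theorem 2. For Theorem 3, take an ergodic action with the given law of stabilizers and use the last assertion of Lemma 4. ∎

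## VI. Uniqueness

We now ask whether the prescribed measure can be the only optimally dense one. A problem with this property has a unique solution in the sense of [BHRS, Definition 4] as well.

An action has a "spectral gap" if there is a constant $C$ with
$$\operatorname{Var}u\le C\sup_{|k|\le1}\|u\circ k-u\|_2^2\qquad\text{for all }u\in L^2(\zeta).$$
Standard examples are $G/\Gamma$ with $\Gamma$ a cocompact lattice, and the Poisson point process in $\mathbb H^n$.

**Theorem 4.** An ergodic action with uniformly discrete stabilizers and a spectral gap is isomorphic to the only optimally dense measure for some single body.

Proof. We use the following lemma. Expansion is used in a similar way for equidecompositions in [GrMP].

**Lemma 9.** On any section, every bounded Borel $f$ with $\int f\,d\nu=0$ equals $\operatorname{div}F$ for a real flow with $\|F\|_\infty\le C\|f\|_\infty$. The constant depends only on the section.

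Proof of Lemma 9. Below, $C$ denotes various constants. Let $\nu(A)\le\nu(A^c)$, and let $b$ be the measure of the set of vertices adjacent to the other side of this partition. Let $u(z)$ be the sum of $\varphi_y(g^{-1}o)$ over the $g\in\Lambda_z$ whose label $y$ lies in $A$. Then $0\le u\le1$ and $\int u\int(1-u)\ge\nu(A)/C$.

For $|k|\le1$ we have $u(kz)=u(z)\in\{0,1\}$, unless labels from both $A$ and $A^c$ occur within $1+2r$ of $o$. That event has probability at most $Cb$. So the spectral gap gives
$$\int u\int(1-u)=\operatorname{Var}u+\int u(1-u)\le Cb,$$
and hence $\nu(A)\le Cb$.

Applying this to level sets gives $\inf_a\|w-a\|_1\le C\|\nabla w\|_1$ for $w\in L^1(\nu)$, where $\nabla w(y,y')=w(y)-w(y')$. Thus $\nabla w\mapsto\int fw\,d\nu$ is a functional of norm at most $C\|f\|_\infty$. By the Hahn–Banach theorem it is represented by a bounded function on adjacent pairs. Antisymmetrizing gives $F$. ∎

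On the initial section take $N_1=\lfloor MV\rfloor$ and $v_1=\int V/\int N_1$, with $M$ large. Then $V-v_1N_1$ has mean zero and is uniformly $O(1/M)$. By Lemma 9, (3) holds with $N_2=0$. So we have a weighted section $Y_2$ with one type.

Apply Lemma 9 again, on $Y_2$. For each $A\in\mathcal A$ there is a bounded flow $F_A$ with
$$\operatorname{div}F_A=1_A-\nu(A)/\nu(Y_2).$$
Regard $F_A$ as a function on arrows, supported on the chosen arrows $(y,g(y,y'))$. Enlarge $\mathcal A$ countably many times, so that every $F_A$ becomes continuous on the Stone space. After discarding a null set before forming that space, these equations hold on all of $Y$. A divergence has integral zero for any finite measure on $Y$ obeying (1). So every such measure is a multiple of $\nu$.

Build the body as before, and let $\mu$ be optimally dense. By (6), for almost every $P$ equality holds in (5) almost everywhere in $X$. Then every frame has a neighbor, and by continuity equality holds everywhere.

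Let $g\in P$ and $\theta_g(x)>0$. Every frame of $P$ whose function is positive at $x$ belongs to the pattern of $g$. Both sums at $x$ equal $1$, so every member of that pattern whose function is positive at $x$ belongs to $P$, with its label. The sets where the functions of a pattern are positive form an open cover of the connected space $X$. By induction $P$ contains the whole pattern, and by (5) it contains nothing else.

The intensity measure of the labels therefore obeys (1), and is a multiple of $\nu$. It determines $\mu$, since one labelled frame determines $P$. Hence $\mu$ is the law of $P(z)$. ∎

**Corollary.** A subgroup of $G$ is the symmetry group of the solution of some problem with only one optimally dense packing, up to congruence, if and only if it is discrete and cocompact. On the other hand, every $\mathbb H^n$ contains a body with only one optimally dense measure, under which almost every packing has trivial symmetry group.

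Proof. Necessity is Theorem 1. For the rest, apply Theorem 4 to $G/\Gamma$ and to the Poisson process. ∎

The spectral gap cannot simply be omitted from Theorem 4. We show this with a random subgroup of the lamplighter group, of the kind studied in [BoGK].

**Theorem 5.** For $X=\mathbb H^n$ there is a uniformly discrete ergodic invariant random subgroup $\eta$ with the following property. Any problem having an optimally dense measure under which $\Gamma_P$ has law $\eta$ has a second optimally dense measure.

Proof. There is a torsion-free cocompact lattice $\Gamma<G$ mapping onto a free group of rank two [Lubo], and hence onto $(\mathbb Z/2)\wr\mathbb Z$. Let $\pi:\Gamma\to\mathbb Z$ be the induced map and $N$ its kernel, and let $\lambda:N\to\bigoplus_{\mathbb Z}\mathbb Z/2$ be the restriction. For $\omega\in\{0,1\}^{\mathbb Z}$ put
$$\Gamma_\omega=\Big\{\gamma\in N:\sum_j\omega_j\lambda(\gamma)_j=0\Big\}.$$
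Conjugation by $\gamma\in\Gamma$ shifts $\omega$ by $\pi(\gamma)$. Let the $\omega_j$ be independent fair bits, and let $g$ be uniform in a fundamental domain for $G/\Gamma$. The law $\eta$ of $g\Gamma_\omega g^{-1}$ is uniformly discrete. It is ergodic, being a factor of the action induced from the Bernoulli shift.

Suppose $\mu$ is the only optimally dense measure for some problem, with density $D$, and that $\Gamma_P$ has law $\eta$. Join $\mu$ with the induced action over their common factor $\eta$. This gives a $\Gamma$-invariant random pair $(P,\omega)$ with $\Gamma_P=\Gamma_\omega$, such that the law of $P$ averages over $G/\Gamma$ to $\mu$.

Let $T$ be a compact fundamental polyhedron for $\Gamma$. For any $\Gamma$-invariant random packing, the expected covered fraction of $T$ is the density of its average over $G/\Gamma$. It is therefore at most $D$.

Mark the tile $\gamma T$ if the position $\pi(\gamma)$ lies in a maximal run of exactly $k$ zeros of $\omega$. Let $E_k$ be the event that $T$ is marked. Let $p_k$ be its probability, and $d_k$ the expected fraction of $T$ covered by $P$ given $E_k$.

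Remove the bodies of $P$ which meet marked tiles. Insert those bodies of an independent packing with law $\mu$ which lie in the union of the marked tiles. The probability that both marked and unmarked tiles occur within a fixed distance of $T$ is $O(p_k/k)$. So the new $\Gamma$-invariant packing has density at least $D+p_k\big(D-d_k-O(1/k)\big)$. Hence $d_k\ge D-O(1/k)$.

Take a weak limit of the laws of $P$ conditioned on $E_k$. It is $\Gamma$-invariant, since the events $E_k$ are asymptotically shift invariant relative to their measure, and it has density $D$. Each $\gamma\in N$ lies in $\Gamma_\omega$ with conditional probability tending to $1$. So the limit is concentrated on $N$-invariant packings. Its average over $G/\Gamma$ has maximal density, and by ergodic decomposition and uniqueness it equals $\mu$.

It follows that $\Gamma_\omega$, which almost surely has index two in $N$, contains a conjugate of $N$. Then $M=N\backslash\mathbb H^n$ admits a locally isometric covering map onto itself of degree at least two. Take $x\in M$ and two of its preimages. Lifting paths from $x$ to both of them shows that
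$$\operatorname{vol}B(x,R+C)\ge2\operatorname{vol}B(x,R)$$
for a constant $C$ and all $R$. But $M$ is an infinite cyclic cover of a closed manifold, and has linear volume growth. This is a contradiction. ∎

## VII. Summary

For the class of bodies considered in [BHRS], the symmetry of optimally dense measures is governed by one condition, uniform discreteness. Applied to a measure on a single orbit it yields the cocompactness theorem of that paper. In general it characterizes both the random symmetry groups and the measure preserving systems that occur.

Uniqueness behaves differently. Uniqueness up to congruence allows exactly the cocompact groups. Uniqueness of the optimal measure allows every action with uniformly discrete stabilizers and a spectral gap, but in hyperbolic space it excludes some groups that optimality alone permits.

Two matters are not settled here. We have not characterized the actions without a spectral gap that occur as the only optimal measure. Also, our bodies have structure on infinitely many scales, and in the plane we do not obtain connected interiors. We do not know which of these symmetries can be produced by polyhedra or by convex bodies.
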